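\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{On the concentration of the excess risk in linear aggregation: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saumard \cite{Sau18} showed that, in bounded regression with random design, the excess risk of least squares on the Fourier dictionary concentrates around one explicit value. His proof rests on the inequalities of Bousquet and Klein--Rio and on a variance bound for suprema of empirical processes. We prove the theorem, with the same precision, probability and range of dimensions, using no probabilistic inequality deeper than Markov's. A single short lemma on the squared norm of a sum of independent vectors handles the upper tail, the lower tail and the Gram matrix. We also recover the optimal rate obtained in \cite{Sau18} for square-integrable noise, without any smoothness assumption.

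Keywords: least squares, linear aggregation, excess risk, concentration inequality, martingale.
\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random pair in $\mathcal{X}\times\mathbb{R}$ with $\E Y^2<\infty$, and write
\[
Y=s_*(X)+\sigma(X)\varepsilon ,
\]
where $s_*$ is the regression function, $\sigma$ is the noise level, $\E[\varepsilon\mid X]=0$ and $\E[\varepsilon^2\mid X]=1$. The law of $X$ is denoted by $P^X$ and the norm of $L_2(P^X)$ by $\|\cdot\|_2$.

We observe $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$. Given a dictionary that spans a $D$-dimensional space $m\subset L_2(P^X)$, \emph{linear aggregation} by empirical risk minimization (ERM) returns
\[
\hat s_m\in\arg\min_{s\in m}\frac1n\sum_{i=1}^n\bigl(Y_i-s(X_i)\bigr)^2 .
\]
The best predictor in $m$ is the orthogonal projection $s_m$ of $s_*$. The quadratic risk of $\hat s_m$ exceeds that of $s_m$ by the \emph{excess risk} $\|\hat s_m-s_m\|_2^2$.

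The optimal order of the excess risk is $D/n$ \cite{Tsy03}, and Lecu\'e and Mendelson \cite{LM16} showed that ERM attains it under a small-ball condition with absolute constants. Saumard \cite{Sau18} observed that the Fourier dictionary does not satisfy this condition. He then proved that, for bounded data, the excess risk on this dictionary is nevertheless equivalent to an explicit multiple of $D/n$ with high probability. This is the theorem we reprove. Earlier results of this kind concerned localized bases \cite{Sau12}.

The proof in \cite{Sau18} reduces the problem, through the normal equations, to a Gram matrix $G$ and an empirical mean $F$ of centered vectors. We keep this reduction. The norms of $G-I$ and $F$ are then treated in \cite{Sau18} as suprema of empirical processes, which takes three substantial tools. Bousquet's inequality \cite{Bou02} gives the upper tails, the Klein--Rio inequality \cite{KR05} gives the lower tail, and a consequence of a variance bound of Rio \cite[Corollary 25]{Sau12} compares $\E|F|$ with $(\E|F|^2)^{1/2}$.

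The later treatment of convex models in \cite{Sau17} also relies on inequalities of Talagrand's type. One could instead combine a matrix Chernoff bound for $G$, as in \cite{CDL13}, with an exponential inequality for degenerate $U$-statistics \cite{HRB03}, but the latter is itself derived from Talagrand's inequality. Oliveira \cite{Oli13} obtains a sharp bound under moment assumptions by PAC-Bayesian and martingale arguments, for the upper tail only.

Our proof uses two observations. First, the centered \emph{squared} norm of a random walk is a martingale whose increments are small as long as the martingale itself is small. A truncated exponential moment therefore controls both tails, and the centering is exact from the start. Second, after rescaling, the summands of $G-I$ satisfy in the Frobenius norm the same hypotheses as those of $F$. One lemma thus serves for both, and no matrix inequality is needed.

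The first observation has precedents. The martingale expansion of the squared norm is classical, and is applied to least squares in \cite[Lemma 4.1]{Oli13}. The closest argument we know is that of Li \cite{Li24}, who stops this martingale at its first large deviation to prove a sequential Johnson--Lindenstrauss lemma for sub-Gaussian unit vectors. That result does not suffice here, because the sub-Gaussian constant of the Fourier dictionary grows with $D$. We use instead the one-step variance estimate familiar from the inequalities of Bernstein and Freedman \cite{Fre75}, with a hyperbolic cosine as in Pinelis \cite{Pin94}. Bounds similar to our lemma are known through Talagrand's inequality, see for instance \cite{Ler12}. Our contribution is the short and self-contained route to Saumard's theorem.

The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}.

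\section{Excess risk bounds for Fourier expansions}\label{sec:results}

Section \ref{ssec:bounded} deals with bounded data and Section \ref{ssec:L2} with square-integrable noise. In both, $\Phi=(\varphi_1,\dots,\varphi_D)^T$ is an orthonormal basis of $m$, the symbol $|\cdot|$ denotes the Euclidean norm, and
\[
\zeta=Y-s_m(X).
\]
By the \emph{Fourier case} we mean that $X$ is uniform on $[0,2\pi]$ and that $\varphi_1=1$, $\varphi_{2k}(x)=\sqrt2\cos(kx)$, $\varphi_{2k+1}(x)=\sqrt2\sin(kx)$ for $k\ge1$.

\subsection{Concentration of the excess risk}\label{ssec:bounded}

The assumptions are those of \cite{Sau18}.

\begin{itemize}
\item (\textbf{H1}) For some $A>0$, we have $|Y|\le A$ a.s.\ and $\|s_m\|_\infty\le A$.
\item (\textbf{H2}) The noise level satisfies $\|\sigma\|_2>0$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 8]{Sau18}}]\label{thm:main}
Let $A_-,A_+,\alpha>0$. In the Fourier case, assume \textup{(\textbf{H1})} and \textup{(\textbf{H2})}, and let $D$ be odd with
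\begin{equation}\label{eq:range}
A_-(\ln n)^2\le D\le A_+\frac{\sqrt n}{\ln n}.
\end{equation}
There is a constant $A_0$, depending only on $\alpha,A_-,A_+,A$ and $\|\sigma\|_2$, such that, with
\[
\varepsilon_n=A_0\max\left\{\sqrt{\frac{\ln n}{D}},\ \frac{D}{\sqrt n}\right\},
\qquad
\mathcal{C}_m^2=\E[\sigma^2(X)]+\|s_*-s_m\|_2^2 ,
\]
we have, for all $n\ge n_0$,
\begin{equation}\label{eq:main}
\Prob\left[(1-\varepsilon_n)\frac Dn\mathcal{C}_m^2\le\|\hat s_m-s_m\|_2^2\le(1+\varepsilon_n)\frac Dn\mathcal{C}_m^2\right]\ge1-3n^{-\alpha}.
\end{equation}
\end{theorem}

The threshold is written $n_0(\alpha)$ in \cite{Sau18}. We obtain $n_0=n_0(\alpha,A_+)$ for an arbitrary choice of the minimizer $\hat s_m$, and in that generality the dependence on $A_+$ cannot be avoided. If the minimizer is unique, or is chosen of least norm, then $n_0=2$ will do. See Remark \ref{rem:n0}.

Theorem \ref{thm:main} is a special case of an explicit bound, which asks only the following of the dictionary.

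\begin{itemize}
\item (\textbf{K}) For some constant $K$, we have $|\Phi(X)|^2\le K$ a.s.
\end{itemize}

Taking expectations shows that $K\ge D$. In the Fourier case with $D$ odd, $|\Phi|^2$ is identically equal to $D$.

\begin{theorem}\label{thm:general}
Assume \textup{(\textbf{K})} and $|\zeta|\le B$ a.s., where $B>0$. For $t>0$, set
\[
V=\E\bigl[\zeta^2|\Phi(X)|^2\bigr],\qquad u=6\sqrt{Kt}+36t,\qquad \delta=\frac{K+u}{\sqrt n}.
\]
If $\delta<1$, then with probability at least $1-4e^{-t}$,
\begin{equation}\label{eq:general}
\frac{V-B^2u}{(1+\delta)^2}\le n\|\hat s_m-s_m\|_2^2\le\frac{V+B^2u}{(1-\delta)^2}.
\end{equation}
\end{theorem}

Assumption (\textbf{K}) holds with $K=L^2D$ whenever $\|s\|_\infty\le L\sqrt D\|s\|_2$ on $m$. Theorem \ref{thm:general} therefore covers the uniformly bounded bases to which the proof in \cite{Sau18} extends. For a uniform design, it also covers regular histograms, piecewise polynomials and compactly supported wavelets.

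\subsection{Square-integrable noise}\label{ssec:L2}

If only the rate is wanted, second moments are enough.

\begin{theorem}\label{thm:L2}
Assume \textup{(\textbf{K})} and $\E\zeta^2\le\sigma_0^2$, where $\sigma_0>0$. For every $x>0$,
\[
\Prob\left[\|\hat s_m-s_m\|_2^2>\frac{4\sigma_0^2Kx}{n}\right]\le\frac1x+\frac{4K^2}{n}.
\]
If $K\le\sqrt n/4$, the term $4K^2/n$ can be replaced by $2\exp(-\sqrt n/288)$.
\end{theorem}

In the Fourier case we may take $K=2D$, whatever the parity of $D$. Hence, for $0<x\le n/(16D^2)$, the excess risk is at most $8\sigma_0^2Dx/n$ with probability at least $1-2/x$. This contains Theorem 12 of \cite{Sau18}, where a bound of this form is derived by a localized small-ball argument for $x$ up to a constant times $n/D^{2(\nu+1)}$, with $\nu>1/2$ a smoothness index of $s_*$. Neither the smoothness of $s_*$ nor the independence of $\zeta$ and $X$, both assumed there, is needed. We claim little novelty for Theorem \ref{thm:L2}: its proof follows Cohen, Davenport and Leviatan \cite{CDL13}, with a Frobenius norm estimate in place of their matrix Chernoff bound.

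\section{Proofs related to Section \ref{sec:results}}\label{sec:proofs}

We regard $D\times D$ matrices as vectors of $\mathbb{R}^{D^2}$. Thus $|U|$ is the Frobenius norm of $U$, and $|Uv|\le|U||v|$. Set $\zeta_i=Y_i-s_m(X_i)$ and
\[
G=\frac1n\sum_{i=1}^n\Phi(X_i)\Phi(X_i)^T,\qquad F=\frac1n\sum_{i=1}^n\zeta_i\Phi(X_i).
\]
From now on $\Phi$ stands for $\Phi(X)$. Orthonormality gives $\E[\Phi\Phi^T]=I$, and the definition of $s_m$ gives $\E[\zeta\Phi]=0$.

The coordinate vector $h$ of $\hat s_m-s_m$ minimizes $\sum_i(\zeta_i-\langle h,\Phi(X_i)\rangle)^2$, so $Gh=F$. Hence $|F-h|\le|G-I||h|$. Since $|h|=\|\hat s_m-s_m\|_2$, on the event $\{|G-I|\le\delta\}$ we have
\begin{equation}\label{eq:sandwich}
(1-\delta)\|\hat s_m-s_m\|_2\le|F|\le(1+\delta)\|\hat s_m-s_m\|_2 .
\end{equation}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
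Lemma \ref{lem:shell} below applies to centered random vectors $Z$ such that
\begin{equation}\label{eq:hyp}
|Z|^2\le K\ \text{ a.s.}\qquad\text{and}\qquad \E\langle v,Z\rangle^2\le|v|^2\ \text{ for all }v .
\end{equation}
The vector $Z=\zeta\Phi/B$ satisfies \eqref{eq:hyp}, because $\E\langle v,\Phi\rangle^2=|v|^2$.

So does the matrix $Z'=(\Phi\Phi^T-I)/\sqrt K$. Indeed, by convexity in $|\Phi|^2\in[0,K]$,
\[
K|Z'|^2=|\Phi|^4-2|\Phi|^2+D\le\max\{D,\ K^2-2K+D\}\le K^2,
\]
and for every matrix $U$,
\[
\E\langle U,Z'\rangle^2=\frac{\var(\Phi^TU\Phi)}{K}\le\frac{\E\bigl[|\Phi|^2|U\Phi|^2\bigr]}{K}\le\E|U\Phi|^2=|U|^2 .
\]

The empirical means of $Z$ and $Z'$ are $F/B$ and $(G-I)/\sqrt K$. Moreover $K+u\le\sqrt n$ and $u^2=6u\sqrt{Kt}+36tu\ge36t(K+u)$. Applying Lemma \ref{lem:shell} to $Z$ and to $Z'$, we get, with probability at least $1-4e^{-t}$,
\[
\bigl|\,n|F|^2-V\bigr|\le B^2u\qquad\text{and}\qquad|G-I|^2\le\frac{K(K+u)}{n}\le\delta^2 .
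\]
Together with \eqref{eq:sandwich}, this gives \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge3$. In Theorem \ref{thm:general}, take $K=D$, $B=2A$ and $t=(\alpha+1)\ln n$. Then $4e^{-t}\le3n^{-\alpha}$ and $V=D\,\E\zeta^2=D\mathcal{C}_m^2\ge D\|\sigma\|_2^2$. Since $u\le D+45t$, the upper bound in \eqref{eq:range} gives $\delta\le1/2$ for $n\ge n_0(\alpha,A_+)$. In that case $(1+\delta)^{-2}\ge1-2\delta$ and $(1-\delta)^{-2}\le1+6\delta\le4$, so \eqref{eq:general} implies
\[
\left|\frac{n\|\hat s_m-s_m\|_2^2}{D\mathcal{C}_m^2}-1\right|
\le6\delta+\frac{4B^2u}{V}
\le6\Bigl(1+\frac uD\Bigr)\frac{D}{\sqrt n}+\frac{16A^2}{\|\sigma\|_2^2}\,\frac uD .
\]
The lower bound in \eqref{eq:range} gives $\sqrt{(\ln n)/D}\le A_-^{-1/2}$. Hence $u/D\le c\sqrt{(\ln n)/D}$ with $c=6\sqrt{\alpha+1}+36(\alpha+1)A_-^{-1/2}$, and \eqref{eq:main} holds with
\[
A_0=6\bigl(1+cA_-^{-1/2}\bigr)+\frac{16cA^2}{\|\sigma\|_2^2}.\qedhere
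\]
\end{proof}

\begin{remark}\label{rem:n0}
For fixed $n$ and large $A_+$, condition \eqref{eq:range} allows $D>n$. The minimizers then form an unbounded affine space, and no upper bound can hold for all of them. This is the only reason for $n_0$ to depend on $A_+$.

Indeed, let $\hat s_m$ be the minimizer of least norm. For $D\le n$ it is a.s.\ the only minimizer, since a nonzero element of $m$ has at most $D-1$ zeros in $[0,2\pi)$. Its coordinate vector is $G^+n^{-1}\sum_iY_i\Phi(X_i)$, where $G^+$ is the pseudo-inverse of $G$. Hence
\[
\|\hat s_m-s_m\|_2\le A\bigl(\sqrt D\,|G^+|+1\bigr),
\]
and the law of the finite variable $|G^+|$ depends only on $(n,D)$. Only finitely many pairs $(n,D)$ satisfy \eqref{eq:range} with $2\le n<n_0(\alpha,A_+)$. Since $\mathcal{C}_m\ge\|\sigma\|_2$, we can enlarge $A_0$, in terms of the permitted parameters alone, so that for these pairs the lower bound in \eqref{eq:main} is trivial and the upper bound fails with probability at most $n^{-\alpha}$. Then \eqref{eq:main} holds for all $n\ge2$.
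\end{remark}

\subsubsection{The probabilistic tool}

\begin{lemma}\label{lem:shell}
Let $Z_1,\dots,Z_n$ be independent copies of a centered random vector $Z$ of a Euclidean space that satisfies \eqref{eq:hyp}, and let $S_k=Z_1+\dots+Z_k$. If $u>0$ and $K+u\le\sqrt n$, then
\[
\Prob\left[\,\left|\frac{|S_n|^2}{n}-\E|Z|^2\right|\ge u\right]\le2\exp\left(-\frac{u^2}{36(K+u)}\right).
\]
\end{lemma}

\begin{proof}
Put $\mu=\E|Z|^2\le K$, $d=K+u$ and $\lambda=u/(18d)\le1/18$. Let $\E_k$ denote expectation given $Z_1,\dots,Z_k$. The process $M_k=(|S_k|^2-k\mu)/n$ starts at $M_0=0$, and its increments
\[
\Delta_k=M_{k+1}-M_k=\frac{2\langle S_k,Z_{k+1}\rangle+\bigl(|Z_{k+1}|^2-\mu\bigr)}{n}
\]
satisfy $\E_k\Delta_k=0$. Define $W_k=\min\{\cosh(\lambda M_k),\cosh(\lambda u)\}$. We claim that
\begin{equation}\label{eq:step}
\E_kW_{k+1}\le\Bigl(1+\frac{9\lambda^2d}{n}\Bigr)W_k,\qquad0\le k<n .
\end{equation}

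On $\{|M_k|\ge u\}$ this is clear, since $W_{k+1}\le\cosh(\lambda u)=W_k$.

On $\{|M_k|<u\}$ we have $|S_k|^2\le nd$. Also $\bigl||Z_{k+1}|^2-\mu\bigr|\le K\le d\le\sqrt n$. By \eqref{eq:hyp} and the triangle inequality,
\[
|\Delta_k|\le\frac{2\sqrt{ndK}+K}{n}\le3,
\qquad
\bigl(\E_k\Delta_k^2\bigr)^{1/2}\le\frac{2\sqrt{nd}+K}{n}\le3\sqrt{\frac dn}.
\]
Since $e^y\le1+y+y^2$ for $|y|\le1$, it follows that $\E_ke^{\pm\lambda\Delta_k}\le1+9\lambda^2d/n$. Multiplying by $e^{\pm\lambda M_k}/2$ and adding over the two signs gives
\[
\E_k\cosh(\lambda M_{k+1})\le\Bigl(1+\frac{9\lambda^2d}{n}\Bigr)\cosh(\lambda M_k).
\]
Here $\cosh(\lambda M_k)=W_k$, while $W_{k+1}\le\cosh(\lambda M_{k+1})$. This proves \eqref{eq:step}.

As $W_0=1$, iterating \eqref{eq:step} gives $\E W_n\le e^{9\lambda^2d}$. By Markov's inequality,
\[
\Prob\bigl[|M_n|\ge u\bigr]\le\frac{\E W_n}{\cosh(\lambda u)}\le2e^{9\lambda^2d-\lambda u}=2e^{-u^2/(36d)}.\qedhere
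\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:L2}}

\begin{proof}
Both $F$ and $G-I$ are averages of independent centered vectors, so
\[
\E|F|^2=\frac{\E[\zeta^2|\Phi|^2]}{n}\le\frac{\sigma_0^2K}{n},
\qquad
\E|G-I|^2=\frac{\E|\Phi|^4-D}{n}\le\frac{K^2}{n}.
\]
By Markov's inequality, the events $\{|F|^2>\sigma_0^2Kx/n\}$ and $\{|G-I|>1/2\}$ have probabilities at most $1/x$ and $4K^2/n$. Outside them, \eqref{eq:sandwich} gives $\|\hat s_m-s_m\|_2^2\le4|F|^2\le4\sigma_0^2Kx/n$.

If $K\le\sqrt n/4$, apply Lemma \ref{lem:shell} with $u=\sqrt n/4$ to the matrix $Z'$ above, which does not involve the noise. Since $K+u\le\sqrt n/2$, we get $\Prob[|G-I|>1/2]\le2\exp(-\sqrt n/288)$.
\end{proof}

\end{document}
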